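\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}

\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}

\title{A linear recurrence in Speyer's upper cluster algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Speyer's theorem that the upper cluster algebra with $B$-matrix $\left( \begin{smallmatrix} 0 & 3 & -3 \\ -3 & 0 & 3 \\ 3 & -3 & 0 \end{smallmatrix} \right)$ and generic coefficients is not finitely generated. A three-term linear recurrence replaces both his membership criterion and his dimension count.
\end{abstract}

\maketitle

Fix an integral domain $A$ with fraction field $K$, and nonzero elements $a_1^{\pm}$, $a_2^{\pm}$, $a_3^{\pm}$ of $A$ for which $\lambda = a_1^- a_2^- a_3^- / (a_1^+ a_2^+ a_3^+)$ is not a root of unity. Subscripts on $a^{\pm}$, $x$, $x'$ and $L$ will be read modulo $3$. Inside $K(x_1,x_2,x_3)$, put
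\[ x'_n = \frac{a_n^+ x_{n+1}^3 + a_n^- x_{n+2}^3}{x_n}, \qquad
L = A[x_1^{\pm}, x_2^{\pm}, x_3^{\pm}], \qquad
L_n = A[(x'_n)^{\pm}, x_{n+1}^{\pm}, x_{n+2}^{\pm}], \]
and let $\cU = L \cap L_1 \cap L_2 \cap L_3$.

Speyer~\cite{Sp} proved that \emph{$\cU$ is not a finitely generated $A$-algebra}. For suitable $A$ this ring is an upper cluster algebra, so his theorem answers a question of Berenstein, Fomin and Zelevinsky~\cite[Problem 1.27]{CA3}. We will reprove the theorem by writing down an ideal which is not finitely generated.

Inverting the nonzero elements of $A$ commutes with the finite intersection defining $\cU$, and turns a finitely generated $A$-algebra into a finitely generated $K$-algebra. So we may take $A=K$. By Hilbert's basis theorem, it then suffices to show that $\cU$ is not Noetherian.

Set $c_0=1$ and, for $n \geq 1$,
\[ c_n = c_{n-1}\, a_n^-/a_n^+, \qquad p_n = c_{n-1} x_{n+1}^3 + c_n x_{n+2}^3 . \]
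Then $p_{n+3} = \lambda p_n$, and $p_n/x_n$ is a nonzero scalar multiple of $x'_n$. Thus $p_n/x_n$ is a unit of $L_n$, and $x_n \in L_n$; in particular $\cU$ contains $K[x_1,x_2,x_3]$. Since each $x'_n$ is homogeneous, $\cU$ is graded by total degree in $x_1$, $x_2$, $x_3$. Denote its piece of degree $e$ by $\cU_e$.

\begin{Lemma}[Speyer] \label{constants}
We have $\cU_0 = K$.
\end{Lemma}

\begin{proof}
Write $g \in \cU_0$ as $f/(x_1x_2x_3)^d$, where $f$ is a form of degree $3d$ and $d \geq 0$ is as small as possible. Suppose that $d>0$, and let $f_n$ be the result of setting $x_n=0$ in $f$. When $g$ is expanded in powers of $p_n/x_n$ over $K(x_{n+1},x_{n+2})$, the $d$-th power has coefficient $f_n/(p_n x_{n+1} x_{n+2})^d$. As $g \in L_n$, this is a Laurent polynomial. So $p_n^d$ divides $f_n$ and, comparing degrees, $f_n = b_n p_n^d$ with $b_n \in K$.

The coefficient of $x_{n+2}^{3d}$ in $f$ is $b_n c_n^d$ when read from $f_n$, and $b_{n+1} c_n^d$ when read from $f_{n+1}$. Hence $b_1=b_2=b_3=b_4$. But $f_4=f_1$ and $p_4 = \lambda p_1$, so $b_1 = \lambda^d b_4$. Since $\lambda^d \neq 1$, these scalars all vanish. Then $x_1x_2x_3$ divides $f$, contrary to the choice of $d$.
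\end{proof}

Now define $u_0 = 0$, $u_1 = x_2x_3$ and
\begin{equation} \label{rec}
x_n u_n = x_{n+1} u_{n-1} + c_n x_{n+2} u_{n-2} \qquad (n \geq 2).
\end{equation}
The next two terms are $u_2 = x_3^2$ and $u_3 = x_1x_3 + c_3x_2^2$.

\begin{Lemma} \label{sequence}
Every $u_n$ lies in $\cU_2$, and the degrees of the $u_n$ in $x_3$ are unbounded.
\end{Lemma}

\begin{proof}
The terms $u_0, \ldots, u_3$ are quadratic forms, so they lie in $\cU_2$. Let $n \geq 4$, assume that the earlier terms lie in $\cU_2$, and write $(x,y,z)$ for $(x_n, x_{n+1}, x_{n+2})$. Three consecutive cases of~\eqref{rec} read
\begin{align*}
x u_n &= y u_{n-1} + c_n z u_{n-2}, \\
z u_{n-1} &= x u_{n-2} + c_{n-1} y u_{n-3}, \\
y u_{n-2} &= z u_{n-3} + c_{n-2} x u_{n-4}.
\end{align*}
The first shows that $u_n$ is homogeneous of degree $2$ and lies in $L$, $L_{n+1}$ and $L_{n+2}$, where $x$ is a unit. Multiplying it by $yz/x$ and substituting the other two gives
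\[ yz\, u_n = y^2 u_{n-2} + \frac{p_n}{x}\, u_{n-3} + c_n c_{n-2} z^2 u_{n-4} . \]
So $u_n$ also lies in $L_n$, where $y$ and $z$ are units.

The degrees of $u_1, u_2, \ldots$ in $x_3$ are $1,2,1,\ 3,4,3,\ 5,6,5,\ \ldots$. Indeed, if $u_{3k-1}$ and $u_{3k}$ have degrees $2k$ and $2k-1$, then in each of the next three cases of~\eqref{rec} the two terms on the right have different degrees, and we read off $2k+1$, $2k+2$, $2k+1$.
\end{proof}

We can now finish the proof. If $\cU$ were Noetherian, the ideal $(u_1, u_2, \ldots)$ would be generated by $u_1, \ldots, u_N$ for some $N$. Each $u_n$ could then be written as $g_1u_1 + \cdots + g_Nu_N$ with $g_k \in \cU$. Taking parts of degree $2$, we may assume that the $g_k$ lie in $\cU_0$, so they are constants by Lemma~\ref{constants}. This bounds the degrees of the $u_n$ in $x_3$, contradicting Lemma~\ref{sequence}. \qed

\medskip

\textbf{Remark:} Up to monomial factors, the $u_n$ are continuants. Indeed, with $\mu_n = c_n x_{n+2}^2/(x_n x_{n+1})$, the quotients $v_n = u_n/(x_3x_{n+1})$ satisfy $v_n = v_{n-1} + \mu_n v_{n-2}$. So, for $n \geq 1$,
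\[ u_n = x_3 x_{n+1} \sum_S \prod_{h \in S} \mu_h , \]
where $S$ runs over the subsets of $\{3, \ldots, n\}$ containing no two consecutive integers.

The plan of playing $\cU_0=K$ against an infinite dimensional graded piece is Speyer's, as is the comparison of coefficients in Lemma~\ref{constants}; see~\cite[Lemma 2]{Sp}. To find such a piece, he characterizes the elements of $\cU$ by three families of divisibility conditions and counts the linear equations they impose on forms of degree $3d+1$. Our contribution is Lemma~\ref{sequence}, which makes both steps unnecessary and gives explicit elements. Gross, Hacking and Keel~\cite[Section 6]{GHK} generalized Speyer's example, in characteristic zero, using line bundles on rational surfaces; the passage to an ideal in our last step appears there. Substituting a recurrence into itself to remove a denominator is a standard way of checking the Laurent property, for which see~\cite{FZ}. Other explicit elements of rank three upper cluster algebras are constructed in~\cite{LLM} and~\cite{MM}.

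\end{document}
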